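\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,url}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\tubes}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CKT}{C_{KT}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{A sharp two-ends volume estimate for unions of tube segments in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take a set of $\delta$-tubes in $\RR^3$ that do not cluster into convex sets, and choose many well separated segments of length $r$ in each tube. The Kakeya maximal estimate says that the union of these segments has volume at least about $r^3$ times the total volume of the tubes. We replace $r^3$ by $r^2\max(r,\delta/r)^{1/3}\geq r^{7/3}$, and we show that this is optimal for every $r$ between $\delta$ and $1$. For shadings of this kind, this determines the estimate that replaces the two-ends Furstenberg conjecture.
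\end{abstract}

\section{Introduction}

In this paper a \emph{$\delta$-tube} in $\RR^n$ is a set
\[
T_\ell=\{(t,y)\in[0,1]\times\RR^{n-1}\colon |y-\ell(t)|\leq\delta\},
\]
where $\ell\colon\RR\to\RR^{n-1}$ is an affine map with coefficients $O(1)$. Any family of ordinary tubes in the unit ball splits into $O(1)$ families that are comparable to such tubes in suitable coordinates. For a finite set $\tubes$ of $\delta$-tubes, let $\CKT(\tubes)$ be the least $m$ such that every convex set $W$ contains at most $m|W|/|T|$ of them. This is the Katz--Tao Convex Wolff constant of \cite{WZ}. It is $O(1)$ if the tubes have $\delta$-separated directions.

Wang and Zahl \cite[Theorem 1.2 and Corollary 1.10]{WZ} deduced the Kakeya set conjecture in $\RR^3$ from the following estimate. If $m=\CKT(\tubes)$ and each tube has a shading $Y(T)\subset T$ with $|Y(T)|\geq\lambda|T|$, then
\begin{equation}\label{WZineq}
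\Big|\bigcup_{T\in\tubes}Y(T)\Big|\geq\delta^\eps\lambda^K m^{-1}\sum_{T\in\tubes}|T|,
\end{equation}
where $K$ depends on $\eps$. A recent manuscript of OpenAI \cite{OAI} proves the Kakeya maximal conjecture in $\RR^3$, and gives $K=3$. Without a further hypothesis this is best possible, as one sees by shading a bush of tubes with a ball of radius $\lambda$.

In that example each shading is concentrated in one place. Wang and Wu \cite[Conjecture 0.9]{WW} conjectured that for direction-separated tubes one can take $K=2$ once this is excluded by a two-ends condition. Cohen \cite{Coh} disproved the conjecture. Our purpose is to find the correct estimate when the shadings are made of segments.

For dyadic $r$, an \emph{$r$-segment} of $T$ is the part of $T$ over a dyadic interval of length $r$. The separation of two segments is the distance between their intervals.

\begin{thm}\label{mainThm}
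Given $\eps>0$, there are $k\in\mathbb N$ and $\eta>0$ with the following property. Let $\delta$ be small, let $\delta\leq r\leq1$, let $\tubes$ be a set of $\delta$-tubes in $\RR^3$, and put $m=\CKT(\tubes)$. Suppose that each $T\in\tubes$ has $k$ pairwise $\delta^\eta$-separated $r$-segments, and that $Y(T)$ occupies at least a $\lambda$ fraction of each of them. Then
\begin{equation}\label{mainIneq}
\Big|\bigcup_{T\in\tubes}Y(T)\Big|\geq\delta^\eps\, r^2\max\Big(r,\frac\delta r\Big)^{1/3}\lambda^3m^{-1}\sum_{T\in\tubes}|T|.
\end{equation}
\end{thm}

The positions of the segments may depend on the tube. In this situation \eqref{WZineq} with $K=3$ gives the factor $r^3\lambda^3$, so \eqref{mainIneq} is stronger by at least $r^{-2/3}$. Part (A) of the next result shows that the function of $r$ and $\delta$ in \eqref{mainIneq} is optimal in the whole range, even for direction-separated tubes.

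\begin{thm}\label{exampleThm}
Let $n\geq3$ and $\eps>0$, let $\delta$ be small, and let $N\in\mathbb N$ and $\delta\leq r\leq 1/(100N)$. In each of the cases below, there is a set of at least $\delta^{1-n+\eps}$ tubes in $\RR^n$ with $\delta$-separated directions, each with $N$ pairwise $1/(20N)$-separated $r$-segments, such that the union of all these segments has volume $\lesssim_n N^{O_n(1)}v$.
\begin{itemize}
\item[(A)] $n=3$ and $v=r^2\max(r,\delta/r)^{1/3}$.
\item[(B)] $\delta=r^{n-1}$ and $v=r^{K_n}$, where $K_n=\frac{n+1}2+\frac1n\big\lfloor\frac{(n-1)^2}4\big\rfloor$.
\end{itemize}
\end{thm}

The exponent conjectured in \cite{WW} for $\RR^n$ is $\frac{n+1}{2}$. Taking $N$ to be a small power of $1/\delta$ in (B), we see that it is too small in every dimension $n\geq3$, by about $n/4$ when $n$ is large. We also show in Remark \ref{fewEnds} that the number $k$ in Theorem \ref{mainThm} must grow as $\eps\to0$.

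\subsection{Theorem \ref{mainThm} and multi-scale shadings}

Theorem \ref{mainThm} is the one-level case of a result in which the gain can be collected at several scales.

\begin{defn}
Let $1=r_0\geq r_1\geq\dots\geq r_J\geq\delta$ be dyadic. A \emph{tree} on $T$ with branching $N_1,\dots,N_J$ is obtained by choosing $N_1$ of the $r_1$-segments of $T$, then $N_2$ of the $r_2$-segments inside each chosen $r_1$-segment, and so on. The density of level $j$ is $\lambda_j=N_jr_j/r_{j-1}$. Level $j$ is \emph{$(\nu,\gamma)$-two-ends} if, inside each chosen $r_{j-1}$-segment, every interval of length $\nu r_{j-1}$ meets the intervals of at most $\gamma N_j$ chosen $r_j$-segments.
\end{defn}

\begin{thm}\label{treeThm}
There is an absolute constant $C$, and for each $\eps>0$ and $J\geq0$ there is $\gamma>0$, with the following property. Let $\delta$ be small, let $0<\nu\leq1$, let $\tubes$ be a set of $\delta$-tubes in $\RR^3$, and put $m=\CKT(\tubes)$. Suppose that each tube carries a tree with scales $r_j$ and branching $N_j$, and that $Y(T)$ occupies at least a $\lambda$ fraction of each chosen $r_J$-segment. For each $j$, let $\mu_j$ be one of the following numbers:
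\begin{itemize}
\item[(i)] $\mu_j=\lambda_j^{-2}$;
\item[(ii)] $\displaystyle\mu_j=\nu^{-C}\frac{r_{j-1}}{r_j}\min\Big(\frac{r_{j-1}}{r_j},\frac{r_j}\delta\Big)^{1/3}$, provided level $j$ is $(\nu,\gamma)$-two-ends for every tube.
\end{itemize}
Then
\[
\Big|\bigcup_{T\in\tubes}Y(T)\Big|\geq\delta^\eps\Big(\prod_{j=1}^J\frac{\lambda_j}{\mu_j}\Big)\lambda^3m^{-1}\sum_{T\in\tubes}|T|.
\]
\end{thm}

Using (i) at every level returns \eqref{WZineq} with $K=3$. At a two-ends level with $\nu\sim1$ and $N_j=(r_{j-1}/r_j)^s$, option (ii) gains a power of $r_{j-1}/r_j$ whenever $s<1/3$. Levels with $\lambda_j=1$ cost nothing, and this lets us treat evenly spaced segments, however many there are.

\begin{cor}\label{evenCor}
Given $\eps>0$, there is $k$ with the following property. Let $\delta$ be small, let $N\geq k$ be a power of $2$, let $\delta\leq r\leq1/N$, and put $\lambda=Nr$. Let $\tubes$ be a set of $\delta$-tubes in $\RR^3$, and suppose that each $Y(T)$ contains an $r$-segment inside every $(1/N)$-segment of $T$. Then
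\[
\Big|\bigcup_{T\in\tubes}Y(T)\Big|\geq\delta^\eps\lambda^2\max(\lambda,\delta/r)^{1/3}\,\CKT(\tubes)^{-1}\sum_{T\in\tubes}|T|.
\]
\end{cor}

Thus \eqref{WZineq} holds with $K=7/3$ for evenly spaced segments, and with $K=2$ for evenly spaced $\delta$-balls. Evenly spaced shadings in the plane were studied by Fu, Gan, and Ren \cite{FGR}.

\subsection{Previous work, and what remains open}

Besides the maximal estimate, two earlier bounds apply to direction-separated tubes in the setting of Theorem \ref{mainThm} with $\lambda=1$. Bourgain's bush argument \cite{Bou} gives the factor $\delta r$, and the two-ends hairbrush estimate of Wang and Wu \cite{WW} gives $\delta^{1/2}r^{7/4}$. Inequality \eqref{mainIneq} improves on all three by a power of $\delta$ whenever $r=\delta^c$ with $0<c<1$.

The failure of the Wang--Wu conjecture in $\RR^3$ is due to Cohen \cite{Coh}. We have not compared the construction in Section \ref{exampleSec} with his. The two may overlap when $n=3$, and we claim no priority for a three-dimensional counterexample. Our construction combines the lattice examples for the Furstenberg problem \cite{Wol} with the regulus strips of Katz and Zahl \cite{KZ}. The main contribution of this paper is the matching lower bound.

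The proof uses \eqref{WZineq} (see also \cite{GWZ}) and the multilinear Kakeya theorem \cite{BCT,Gut,CV}. The manuscript \cite{OAI} is used only to obtain the explicit powers $\lambda^3$ and $\lambda_j^{-2}$. In particular, Theorem \ref{mainThm} with $\lambda=1$, Theorem \ref{exampleThm}, and Corollary \ref{evenCor} do not depend on it. A further OpenAI manuscript is reported in \cite{Kul} to settle the Kakeya conjecture in all dimensions; we do not use it.

The greedy selection of dense prisms is taken from \cite[\S4]{WZ}. Entropies of the normal and tangential coordinates of a line are also used in \cite{OAI}. Passing from a multilinear inequality to an entropy inequality is a standard device \cite{CC}.

The statement one would most like is \eqref{WZineq} with $K=7/3$ for \emph{every} two-ends shading. We expect this to be true, but we do not prove it. Theorem \ref{treeThm} gives it when each level is either full or two-ends with few segments. For shadings that resemble a regular Cantor set of dimension strictly between $0$ and $1$, it gives less.

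\section{A sketch of the proof}

Suppose that $\lambda=m=1$ and that the chosen segments overlap with multiplicity $\mu$. By \eqref{WZineq}, applied to the segments, they must cluster into $a\times b\times r$ prisms with density about $\mu$. It therefore suffices to show that $\mu$ is at most about $r^{-1}\min(r^{-1},b/a)^{1/3}$.

We regard a line as a point of $\RR^4$. The lines that run through a given prism form a box with sides $a,\ b,\ a/r,\ b/r$. Since each line has many segments, Ramsey's theorem and a linear rescaling let us find three boxes through a typical line that have the same shape and are transverse.

As the scale increases, a box looks first like a hyperplane, then like a $2$-plane, and finally like a line. We use a different inequality in each range. Three hyperplanes meet in a line, which cannot carry many of our points. Two $2$-planes meet in a point. Three families of lines are controlled by multilinear Kakeya. When we add the three inequalities, each quantity that depends on the unknown distribution of the lines appears with a positive coefficient. It can therefore be replaced by the upper bound that comes from non-clustering. This is carried out in Sections \ref{boxSec} and \ref{twoEndsSec}.

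\section{Notation}

We write $A\lessapprox B$ if $A\leq C_\eps\delta^{-\eps}B$ for every $\eps>0$. Random variables take finitely many values. We write $H$ for Shannon entropy, and $\mathbf I(X;B)=H(X)-H(X|B)$ for mutual information.

Until Section \ref{exampleSec} we work in $\RR^3$. A \emph{line} is an affine map $\ell\colon\RR\to\RR^2$, which we identify with $(\ell(0),\ell')\in\RR^4$. The letter $L$ denotes a finite multiset of lines; repeated lines count as different elements. Except in Section \ref{boxSec}, these lines have coefficients $O(1)$. We identify an $r$-segment with a pair $(\ell,I)$, where $I$ is a dyadic interval of length $r$.

A \emph{prism} is a triple $(I,R,\ell_0)$, where $\ell_0$ is a line and the \emph{cross-section} $R\subset\RR^2$ is a rectangle centered at the origin with sides at least $\delta$. The prism \emph{contains} the segment $(\ell,I)$ if $(\ell-\ell_0)(I)\subset R$. For a set $S$ of $r$-segments, define
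\[
\Delta(S)=\sup_{(I,R,\ell_0)}\ \frac{\delta^2}{|R|}\,\#\{\text{segments of $S$ contained in }(I,R,\ell_0)\}.
\]
We define $\Delta(L)$ by regarding lines as $1$-segments.

We will often \emph{rescale over $I$}, which means composing lines with the increasing affine map from $[0,1]$ onto $I$. The segments of $S$ over $I$ then become $\delta$-tubes, with the same $\delta$. Their slopes are $O(|I|)$, the resulting multiset has $\Delta\leq\Delta(S)$, and volumes are multiplied by $|I|^{-1}$.

\section{Kakeya estimates and clustering into prisms}

\subsection{The volume estimates}

\begin{lem}\label{deltaLem}
$\Delta(L)\sim\CKT(\{T_\ell\colon\ell\in L\})$.
\end{lem}
\begin{proof}
The tubes counted by a prism $([0,1],R,\ell_0)$ lie in the convex set $\{(t,y)\colon t\in[0,1],\ y\in\ell_0(t)+3R\}$, which has volume $9|R|$.

Conversely, let $W$ be a convex set that contains some $T_{\ell_0}$, and let $W_t$ be its slices. By convexity $|W|\gtrsim|W_{1/2}|$, and $W_t+\ell_0(1-t)\subset2W_{1/2}$ for $t\in[0,1]$. Hence if $T_\ell\subset W$, then $(\ell-\ell_0)([0,1])\subset2(W_{1/2}-W_{1/2})$. The last set lies in a centered rectangle with sides at least $\delta$ and area $O(|W|)$.
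\end{proof}

We use the following two results.

\begin{thm}[{\cite[Corollary 1.10]{WZ}}]\label{WZthm}
For each $\eps>0$ there is $K$ such that \eqref{WZineq} holds for all small $\delta$ and all sets of essentially distinct $\delta$-tubes in the unit ball of $\RR^3$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.1]{OAI}}]\label{OAIthm}
For $\omega\in S^2$, let $K_\delta f(\omega)$ be the supremum of the averages of $|f|$ over cylinders of length $1$, radius $\delta$, and direction $\omega$. Then $\|K_\delta f\|_{L^3(S^2)}\lessapprox\|f\|_{L^3(\RR^3)}$.
\end{thm}

The next proposition is not new: the proof in \cite{OAI} is itself organized around a discrete form of it. We deduce it from the two theorems as stated, using the projective transformation that relates the Kakeya and Nikodym problems \cite{Tao}.

\begin{prop}\label{kakeyaProp}
If $Y(\ell)\subset T_\ell$ and $|Y(\ell)|\geq\lambda|T_\ell|$ for each $\ell\in L$, then
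\begin{equation}\label{kakeyaIneq}
\Big|\bigcup_{\ell\in L}Y(\ell)\Big|\gtrapprox\lambda^3\delta^2\,\frac{\#L}{\Delta(L)}.
\end{equation}
When $\lambda\sim1$, the proof does not use Theorem \ref{OAIthm}.
\end{prop}
\begin{proof}
{\bf Step 1.} Suppose that $\lambda\sim1$. The lines lie in $O(\delta^{-4})$ cubes of side $\delta$ in $\RR^4$. For small $c$, the cubes with fewer than $c\delta^4\#L$ lines hold at most half of $L$. By dyadic pigeonholing, there is $q$ such that the cubes with between $q$ and $2q$ lines hold $\gtrapprox\#L$ lines.

Take one line from each of these cubes, and pass to a subset $L'$ of comparable size that is separated by a large multiple of $\delta$. Then $\#L'\gtrapprox\#L/q$. If a prism contains a line, then a bounded dilate of its cross-section captures every line in the same cube. Hence $\Delta(L')\lesssim\Delta(L)/q$. The tubes from $L'$ are essentially distinct, so \eqref{kakeyaIneq} follows from Theorem \ref{WZthm} and Lemma \ref{deltaLem}.

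\medskip\noindent
{\bf Step 2.} Now let $\lambda$ be arbitrary. If $f$ is affine and $f([2,3])\subset R$, then $f([0,1])\subset5R$. Thus the lines $\ell(2+\cdot)$ have $\Delta\lesssim\Delta(L)$. Apply Step 1 to them with full shadings. By Fubini's theorem, there are $t_0\in[2,3]$ and $L'\subset L$ with $\#L'\gtrapprox\#L/\Delta(L)$ such that the points $\ell(t_0)$, $\ell\in L'$, are $\delta$-separated.

The map $\Phi(t,y)=(t_0-t)^{-1}(1,y)$ is bi-Lipschitz on the region occupied by the tubes. It sends the graph of $\ell$ into the graph of $\tau\mapsto\tau\ell(t_0)-\ell'$. So each $\Phi(T_\ell)$, $\ell\in L'$, is covered by $O(1)$ parallel unit cylinders of radius $\delta$, and their directions are $\gtrsim\delta$-separated as $\ell$ varies. If $U=\bigcup Y(\ell)$, then $K_{2\delta}\chi_{\Phi(U)}\gtrsim\lambda$ on a set of measure $\gtrsim\delta^2\#L'$. Theorem \ref{OAIthm} gives $\lambda^3\delta^2\#L'\lessapprox|U|$.
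\end{proof}

\subsection{Selecting dense prisms}

\begin{lem}\label{greedyLem}
Let $S$ be a set of $r$-segments whose slopes are at most $V$, where $Vr\geq\delta$, and let $\mu>0$. Then $S$ can be partitioned into a set $S'$ with $\Delta(S')\lesssim\mu$ and a number of \emph{clusters}. Each cluster is contained in a prism whose cross-section $R$ has sides $O(Vr)$, and it has more than $\mu\delta^{-2}|R|$ elements.
\end{lem}
\begin{proof}
We first show that restricting to cross-sections with sides $O(Vr)$ changes $\Delta$ by at most a constant factor. Consider a prism $(I,R,\ell_0)$, and let $R'$ be obtained from $R$ by shortening any side longer than $Vr$ to $Vr$. Cover $R$ by $O(|R|/|R'|)$ translates of $R'$. Fix $t\in I$, and sort the segments in the prism according to the translate that contains $(\ell-\ell_0)(t)$. If $\ell$ and $\ell_1$ are in the same class, then
\[
(\ell-\ell_1)(I)\subset2R\cap B(0,O(Vr))\subset O(1)R'.
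\]
The largest class therefore lies in a prism of the restricted type with comparable or larger density.

As long as some prism of the restricted type contains more than $\mu\delta^{-2}|R|$ of the remaining segments, remove these segments and call them a cluster. Let $S'$ be what is left.
\end{proof}

The next lemma will give option (i) of Theorem \ref{treeThm}.

\begin{lem}\label{plainLevel}
Let $\delta\leq r\leq1$, and let $S$ consist of $N$ $r$-segments on each line of $L$. Then there is $S'\subset S$ with $\#S'\geq\frac12\#S$ and $\Delta(S')\lessapprox(Nr)^{-2}\Delta(L)$.
\end{lem}
\begin{proof}
Apply Lemma \ref{greedyLem} with $V\sim1$, and suppose that the clusters hold more than half of $S$. The union of the clustered segments has volume
\[
\lesssim\sum_{\text{clusters}}r|R|\leq\mu^{-1}r\delta^2\#S=\mu^{-1}(Nr)\delta^2\#L.
\]
At least a quarter of the lines have at least $N/4$ clustered segments. By Proposition \ref{kakeyaProp}, the same volume is $\gtrapprox(Nr)^3\delta^2\#L/\Delta(L)$. Hence $\mu\lessapprox(Nr)^{-2}\Delta(L)$. It remains to choose $\mu$ larger than this bound.
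\end{proof}

\section{Three transverse boxes in the space of lines}\label{boxSec}

Let $0<a\leq b$ and $0<r\leq1$. An \emph{$(a,b,r)$-box} with time $t\in[0,1]$ and direction $w\in S^1$ is a translate in $\RR^4$ of the set of lines $f$ that satisfy
\begin{equation}\label{boxDef}
|w^\perp\cdot f(t)|\leq a,\qquad|w\cdot f(t)|\leq b,\qquad|w^\perp\cdot f'|\leq a/r,\qquad|w\cdot f'|\leq b/r.
\end{equation}
The goal of this section is the following estimate.

\begin{prop}\label{boxProp}
Let $0<\kappa\leq1/2$. Suppose that every ball in $\RR^4$ of radius $\rho\geq a$ contains at most $M\rho^2$ elements of $L$. Let $\mathcal B_1,\mathcal B_2,\mathcal B_3$ be sets of $(a,b,r)$-boxes, such that the times and directions of any two boxes from different sets satisfy $|t-\tilde t|\geq\kappa$ and $|w\wedge\tilde w|\geq\kappa$. Let $\ell\in L$ and $B_i\in\mathcal B_i$ be random, with $\ell\in B_1\cap B_2\cap B_3$. Then
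\[
\frac13\sum_{i=1}^3H(\ell|B_i)\leq\log\Big(M\,\frac{ab}r\,\min\Big(\frac1r,\frac ba\Big)^{1/3}\Big)+O(\log(1/\kappa)).
\]
\end{prop}

\subsection{Two entropy inequalities}

\begin{lem}\label{entropyA}
Let $X,B_1,\dots,B_k$ be random variables. Suppose that for all $\beta_1,\dots,\beta_k$, there are at most $A$ values $x$ such that $\mathbb P(X=x,\ B_i=\beta_i)>0$ for every $i$. Then
\[
\sum_{i=1}^kH(X|B_i)\leq(k-1)H(X)+\log A.
\]
\end{lem}
\begin{proof}
The statement involves only the laws of the pairs $(X,B_i)$. So we may assume that the $B_i$ are conditionally independent given $X$. Then
\[
H(X)-\log A\leq\mathbf I(X;B_1,\dots,B_k)=H(B_1,\dots,B_k)-\sum_iH(B_i|X)\leq\sum_i\mathbf I(X;B_i).
\]
The last sum equals $kH(X)-\sum_iH(X|B_i)$.
\end{proof}

We next recall the trilinear Kakeya inequality in $\RR^4$, in the endpoint form of Carbery and Valdimarsson \cite{CV}. Let $\mathcal U_1,\mathcal U_2,\mathcal U_3$ be finite families of infinite cylinders of radius $O(1)$, with weights $c_U\geq0$. Suppose that $|e_1\wedge e_2\wedge e_3|\geq\kappa$ whenever $e_i$ is the unit direction of a cylinder in $\mathcal U_i$. Then
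\begin{equation}\label{MLK}
\int_{\RR^4}\prod_{i=1}^3\Big(\sum_{U\in\mathcal U_i}c_U\chi_U\Big)^{1/2}\lesssim\kappa^{-1/2}\prod_{i=1}^3\Big(\sum_{U\in\mathcal U_i}c_U\Big)^{1/2}.
\end{equation}

\begin{lem}\label{entropyB}
Let $X$ be a random cube of the unit grid in $\RR^4$, and let $B_1,B_2,B_3$ be random variables. Suppose that each value $\beta$ of $B_i$ is assigned a cylinder $U_i(\beta)\in\mathcal U_i$, with $\mathcal U_i$ as above, and that $X\subset U_i(B_i)$ always. Then
\[
\sum_{i=1}^3H(X|B_i)\leq H(X)+\log(1/\kappa)+O(1).
\]
\end{lem}
\begin{proof}
For a cube $x$, let $f_i(x)=\mathbb P(x\subset U_i(B_i))$. Given $X=x$, the variable $B_i$ lies in a set of unconditional probability $f_i(x)$. Hence $\mathbf I(X;B_i)\geq-\mathbb E\log f_i(X)$. By Jensen's inequality, and then \eqref{MLK} with the weights $\mathbb P(B_i=\beta)$,
\[
H(X)+\frac12\sum_i\mathbb E\log f_i(X)\leq\log\sum_x\big(f_1f_2f_3(x)\big)^{1/2}\leq\frac12\log(1/\kappa)+O(1).
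\]
Thus $2H(X)\leq\sum_i\mathbf I(X;B_i)+\log(1/\kappa)+O(1)$, which is the claim.
\end{proof}

\subsection{Proof of Proposition \ref{boxProp}}

{\bf Step 1.} We record the transversality that we need. Let $p_i,q_i\in\RR^2$, $i=1,2,3$, have length $\sim1$, with $|p_i\wedge p_j|\geq\kappa$ and $|q_i\wedge q_j|\geq\kappa$ for $i\neq j$. If $\{i,j,k\}=\{1,2,3\}$, then $p_j^\perp\otimes q_k^\perp$ is orthogonal to $p_j\otimes q_j$ and to $p_k\otimes q_k$. Its inner product with $p_i\otimes q_i$ has size at least $\kappa^2$. So each of the three tensors $p_i\otimes q_i$ has distance $\gtrsim\kappa^2$ from the span of the other two, and their wedge product has size $\gtrsim\kappa^4$.

Take one box from each $\mathcal B_i$, with time $t_i$ and direction $w_i$. The above applies to the vectors $e_i$ and to the linear functionals $\varphi_i$ given by
\[
e_i(t)=(t-t_i)w_i,\qquad\varphi_i(f)=w_i^\perp\cdot f(t_i),
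\]
since these are the tensors $(-t_i,1)\otimes w_i$ and $(1,t_i)\otimes w_i^\perp$.

\medskip\noindent
{\bf Step 2.} Define
\[
\rho_1=\min(b,a/r),\qquad\rho_2=\max(b,a/r),\qquad\rho_3=b/r.
\]
Then $a\leq\rho_1\leq\rho_2\leq\rho_3$ and $\rho_1\rho_2=a\rho_3$. Let $Q_j$ be the dyadic cube containing $\ell$ whose side lies in $[\rho_j,2\rho_j)$, and let $h_j=H(\ell|Q_j)$. The cubes are nested, so $H(Q_j|Q_{j+1})=h_{j+1}-h_j$. By hypothesis,
\begin{equation}\label{hBound}
h_j\leq\log(M\rho_j^2)+O(1).
\end{equation}
The chain rule gives
\begin{equation}\label{chain}
H(\ell|B_i)=H(Q_3|B_i)+H(Q_2|Q_3,B_i)+H(Q_1|Q_2,B_i)+H(\ell|Q_1,B_i).
\end{equation}
A box has diameter $O(\rho_3)$, so the first term is $O(1)$. We estimate the other terms on average over $i$. Below, $\mathcal E$ denotes a quantity that is $O(\log(1/\kappa))$.

\medskip\noindent
{\bf Step 3.} By \eqref{boxDef}, the box $B_i$ lies within $O(\rho_2)$ of a straight line in $\RR^4$ with direction $e_i$. Condition on $Q_3$, dilate so that $Q_2$ is a unit cube, and apply Lemma \ref{entropyB}. By Step 1,
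\begin{equation}\label{range3}
\frac13\sum_iH(Q_2|Q_3,B_i)\leq\frac13(h_3-h_2)+\mathcal E.
\end{equation}

\medskip\noindent
{\bf Step 4.} Fix boxes from $\mathcal B_i$ and $\mathcal B_j$, with $i\neq j$. Let $f$ be the difference of two points that lie within $O(\rho_1)$ of both boxes. If $\rho_1=b$, then $|f(t_i)|$ and $|f(t_j)|$ are $O(\rho_1)$. If $\rho_1=a/r$, then the affine functions $w_i^\perp\cdot f$ and $w_j^\perp\cdot f$ have coefficients $O(\rho_1)$. In either case $|f|\lesssim\rho_1/\kappa$. So $O(\kappa^{-4})$ of the possible cubes $Q_1$ meet both boxes.

Condition on $Q_2$, apply Lemma \ref{entropyA} with $k=2$, and average over the three pairs $\{i,j\}$. This gives
\begin{equation}\label{range2}
\frac13\sum_iH(Q_1|Q_2,B_i)\leq\frac12(h_2-h_1)+\mathcal E.
\end{equation}

\medskip\noindent
{\bf Step 5.} Fix a value of $Q_1$ and one box from each $\mathcal B_i$. The difference $f$ of two points in the intersection of these four sets satisfies $|f|\lesssim\rho_1$ and $|\varphi_i(f)|\leq2a$ for $i=1,2,3$. By Step 1, the intersection lies within $\kappa^{-O(1)}a$ of a straight segment of length $O(\rho_1)$. It is therefore covered by $\kappa^{-O(1)}\rho_1/a$ balls of radius $a$, and it contains at most $\kappa^{-O(1)}Ma\rho_1$ elements of $L$.

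Conditioning on $Q_1$ and applying Lemma \ref{entropyA} with $k=3$, we obtain
\begin{equation}\label{range1}
\frac13\sum_iH(\ell|Q_1,B_i)\leq\frac23h_1+\frac13\log(Ma\rho_1)+\mathcal E.
\end{equation}

\medskip\noindent
{\bf Step 6.} Insert \eqref{range3}, \eqref{range2}, and \eqref{range1} into \eqref{chain}, and then use \eqref{hBound}:
\begin{align*}
\frac13\sum_iH(\ell|B_i)&\leq\frac{h_1}6+\frac{h_2}6+\frac{h_3}3+\frac13\log(Ma\rho_1)+\mathcal E\\
&\leq\log\big(M(\rho_1\rho_2)^{1/3}\rho_3^{2/3}(a\rho_1)^{1/3}\big)+\mathcal E\\
&=\log\big(Ma\rho_3\,(\rho_1/a)^{1/3}\big)+\mathcal E.
\end{align*}
Since $a\rho_3=ab/r$ and $\rho_1/a=\min(1/r,b/a)$, the proof is complete.\qed

\section{Two-ends segments do not cluster into very dense prisms}\label{twoEndsSec}

We now prove the estimate behind option (ii) of Theorem \ref{treeThm}.

\begin{prop}\label{twoEndsLevel}
There is an absolute constant $C$, and for each $\eps>0$ there is $\gamma>0$, with the following property. Let $\delta$ be small and let $0<\nu\leq1$. Suppose that the lines of $L$ have slopes at most $V\lesssim1$, with $Vr\geq\delta$. Let $S$ consist of $N$ $r$-segments on each line, and suppose that on each line at most $\gamma N$ of them meet any given interval of length $\nu$. Then there is $S'\subset S$ with $\#S'\geq\frac12\#S$ and
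\begin{equation}\label{twoEndsBound}
\Delta(S')\lesssim_\eps\delta^{-\eps}\nu^{-C}\,r^{-1}\min\Big(\frac1r,\frac{Vr}\delta\Big)^{1/3}\Delta(L).
\end{equation}
\end{prop}
\begin{proof}
Apply Lemma \ref{greedyLem} with a parameter $\mu$, and suppose that the clusters hold more than half of $S$. It suffices to show that $\mu$ is bounded by the right-hand side of \eqref{twoEndsBound}. Let $\eta$ be a small absolute multiple of $\eps$, and put $\sigma=\delta^\eta$.

\medskip\noindent
{\bf Step 1.} Enlarge the cross-section of each cluster by rounding its sides up to integer powers of $\sigma$. There are $O(\eta^{-2})$ possible pairs of sides. Choose a pair $a\leq b$ whose clusters hold $\gtrsim\eta^2\#S$ segments, and call these clusters and their segments \emph{marked}. Then
\begin{equation}\label{clusterCount}
\#\{\text{marked clusters}\}\leq\frac{\delta^2\,\#S}{\mu\sigma^2ab},\qquad\frac ba\lesssim\sigma^{-1}\frac{Vr}\delta.
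\end{equation}
The \emph{time} of a marked segment is the left endpoint of its interval. Its \emph{direction} is the direction of the side of length $b$ in the cross-section of its cluster.

\medskip\noindent
{\bf Step 2.} Consider two marked segments on the same line, with directions $w$ and $\tilde w$. Color this pair with the least $\theta\in\{1,\sigma,\sigma^2,\dots,a/b\}$ that satisfies $|w\wedge\tilde w|\leq\theta$. There are $O(1/\eta)$ colors. By Ramsey's theorem there is $k=k(\eta)$ such that any $k$ marked segments on a line contain a monochromatic triple. Call an ordered triple \emph{good} if it is monochromatic and its times are $\nu$-separated.

There are $\gtrsim\eta^2\#L$ lines with $\gtrsim\eta^2N$ marked segments. On such a line, choose $k$ marked segments independently and uniformly. The probability that two of their times are within $\nu$ of each other is $O(k^2\gamma\eta^{-2})$. We fix $\gamma$ so that this is at most $1/2$. By the union bound, at least a $1/(2k^3)$ fraction of the triples of marked segments on the line are good.

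Consequently there is a color $\theta$ for which the set $\Omega$ of good configurations $(\ell,I_1,I_2,I_3)$ of color $\theta$ satisfies
\[
\#\Omega\gtrsim_\eta N^3\#L.
\]
For a configuration in $\Omega$, the directions satisfy $|w_i\wedge w_j|\leq\theta$. If $\theta>a/b$, they also satisfy $|w_i\wedge w_j|>\sigma\theta$ for $i\neq j$.

\medskip\noindent
{\bf Step 3.} Choose $(\ell,I_1,I_2,I_3)$ uniformly from $\Omega$, and let $C_i$ be the cluster of $(\ell,I_i)$. Each value of $(\ell,I_i)$ has probability at most $N^2/\#\Omega\lesssim_\eta1/\#S$. The cluster $C_i$ is determined by $(\ell,I_i)$, and it determines $I_i$. So by \eqref{clusterCount},
\[
H(\ell|C_i)=H(\ell,I_i)-H(C_i)\geq\log(\mu\sigma^2ab\,\delta^{-2})-O_\eta(1).
\]

Partition the times into intervals of length $\nu/10$. Partition the directions, modulo sign, into arcs of length between $\sigma\theta/20$ and $\sigma\theta/10$. Let $Z$ record the intervals and arcs that contain the three times and the three directions. Since $C_i$ determines $w_i$, and the other directions are within $O(\theta)$ of $w_i$, the variable $Z$ takes $O(\nu^{-3}\sigma^{-3})$ values once $C_i$ is known. Hence
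\begin{equation}\label{entropyLower}
H(\ell|C_i,Z)\geq H(\ell|C_i)-H(Z|C_i)\geq\log(\mu\nu^3\sigma^5ab\,\delta^{-2})-O_\eta(1).
\end{equation}

\medskip\noindent
{\bf Step 4.} Condition on a value of $Z$. Rotate $\RR^2$ so that all the directions that occur are within $O(\theta)$ of the first axis, and compose every line with $P=\operatorname{diag}(1,\theta^{-1})$. We check the hypotheses of Proposition \ref{boxProp}.

For each direction $w$ that occurs we have $|Pw|\sim1$, and we have $a/\theta\leq b$. So $P$ maps an $a\times b$ cross-section with direction $w$ into a rectangle of dimensions $O(a/\theta)\times O(b)$ with direction $Pw/|Pw|$. The lines of the cluster $C_i$ are therefore mapped into an $(Aa/\theta,Ab,r)$-box $B_i$ that is determined by $C_i$. Here $A\geq1$ is an absolute constant.

Let $i\neq j$, and consider any possible value of $B_i$ and any possible value of $B_j$. Their times differ by at least $\nu/2$. If $\theta>a/b$, their directions have wedge product $\gtrsim\sigma$, because $\det P=\theta^{-1}$. If $\theta=a/b$, the transformed cross-sections lie in discs of radius $O(b)$. In that case we are free to give $B_1,B_2,B_3$ three fixed transverse directions. In both cases we may take $\kappa\sim\nu\sigma$.

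Finally, the lines that are mapped into a ball of radius $\rho\geq a/\theta$ lie in a prism over $[0,1]$ with a $4\rho\times4\theta\rho$ cross-section. Both sides are at least $\delta$, so we may take $M=16\theta\delta^{-2}\Delta(L)$.

Apply Proposition \ref{boxProp}, note that $H(\ell|C_i)\leq H(\ell|B_i)$, and average over $Z$. We obtain
\[
\frac13\sum_iH(\ell|C_i,Z)\leq\log\Big(\Delta(L)\,\frac{ab}{\delta^2r}\,\min\Big(\frac1r,\frac ba\Big)^{1/3}\Big)+O\Big(\log\frac2{\nu\sigma}\Big).
\]
Together with \eqref{entropyLower} and \eqref{clusterCount}, this gives
\[
\mu\lesssim_\eta(\nu\sigma)^{-C}r^{-1}\min\Big(\frac1r,\frac{Vr}\delta\Big)^{1/3}\Delta(L)
\]
with $C$ absolute. Take $\eta=\eps/C$.
\end{proof}

\section{Multi-scale analysis and the proof of Theorem \ref{treeThm}}

\begin{proof}[Proof of Theorem \ref{treeThm}]
Let $L$ be the set of lines of $\tubes$. Put $\eps_1=\eps/(J+2)$, and let $\gamma$ be given by Proposition \ref{twoEndsLevel} with $\eps_1$ in place of $\eps$. We construct sets $S_j$ of chosen $r_j$-segments such that
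\begin{equation}\label{induction}
\#S_j\geq2^{-j}N_1\cdots N_j\,\#L,\qquad\Delta(S_j)\lesssim_{\eps,J}\delta^{-j\eps_1}\mu_1\cdots\mu_j\,m.
\end{equation}
By Lemma \ref{deltaLem} we may take $S_0=L$.

Suppose that $S_{j-1}$ has been constructed. For each dyadic interval $I$ of length $r_{j-1}$, rescale over $I$. The segments of $S_{j-1}$ over $I$ become lines with slopes at most $V\sim r_{j-1}$, and each of them carries $N_j$ segments of length $r=r_j/r_{j-1}$. Note that $Vr\sim r_j$, and we may take $Vr\geq\delta$. Apply Lemma \ref{plainLevel} in case (i), or Proposition \ref{twoEndsLevel} in case (ii). Let $S_j$ be the union over $I$ of the retained segments. A prism involves only one interval, so \eqref{induction} holds for $S_j$.

Now rescale over each dyadic interval of length $r_J$, apply Proposition \ref{kakeyaProp}, and add the results. This gives
\[
\Big|\bigcup_{T\in\tubes}Y(T)\Big|\gtrsim_{\eps,J}\delta^{\eps_1}\lambda^3\,\frac{r_J\delta^2\,\#S_J}{\Delta(S_J)}.
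\]
Since $r_JN_1\cdots N_J=\lambda_1\cdots\lambda_J$, the theorem follows from \eqref{induction}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainThm}]
Apply Theorem \ref{treeThm} with $\eps/2$ in place of $\eps$, with $J=1$, $r_1=r$, $N_1=k\geq1/\gamma$, and $\nu=\delta^\eta/2$. Use option (ii), and take $\eta=\eps/(4C)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{evenCor}]
Apply Theorem \ref{treeThm} with $\eps/2$ in place of $\eps$ and $J=2$. Let $k\geq3/\gamma$ be a power of $2$, and put $r_1=k/N$ and $r_2=r$. At level $1$ choose every segment, so that $\lambda_1=\mu_1=1$. At level $2$ choose one fully shaded $r$-segment in each $(1/N)$-segment. This level has $N_2=k$ and $\lambda_2=Nr$, and it is $(1/k,\gamma)$-two-ends. Option (ii) gives $\mu_2\lesssim_k(Nr)^{-1}\min((Nr)^{-1},r/\delta)^{1/3}$.
\end{proof}

\section{Arithmetic examples and the proof of Theorem \ref{exampleThm}}\label{exampleSec}

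In this section $d=n-1\geq2$, lines are affine maps $\RR\to\RR^d$, and constants may depend on $d$. Put $\alpha=2^{1/(d+1)}$.

\subsection{Blocks of lines}

A \emph{block of ratio $R$}, where $1\leq R\leq1/\delta$, is a set of $\gtrsim R^d$ lines with coefficients $O(1)$ whose values at $t=\alpha$ are $\gtrapprox R^{-1}$-separated.

Identify $\RR^d$ with the polynomials in $X$ of degree less than $d$. Given real polynomials $F$ and $G$ with $\deg F\leq d$ and $\deg G\leq d-2$, define the line
\[
\ell_{F,G}(t)=d\,F+(X-t)(G-F').
\]
The coefficient of $X^d$ cancels, and the map $(F,G)\mapsto\ell_{F,G}$ is linear and injective. For $p,q\geq1$, let $\Lambda(p,q)$ be the set of lines $\ell_{F,G}$ for which $F$ has coefficients in $p^{-1}\ZZ\cap[0,1)$ and $G$ has coefficients in $q^{-1}\ZZ\cap[0,1)$. Note that $G=0$ when $q=1$.

\begin{lem}
Each of the following is a block of ratio $R$:
\[
\text{Type I: }\Lambda(R^{d/(d+1)},1),\qquad\text{Type II: }\Lambda(R^{1/2},R^{1/2}),\qquad\text{Type III: }\Lambda(R^{1/(d+1)},R).
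\]
\end{lem}
\begin{proof}
Each set has $\sim p^{d+1}q^{d-1}=R^d$ elements. Let $(F,G)\neq0$ be the difference of two pairs, and write $\ell=\ell_{F,G}$. We must show that $|\ell(\alpha)|\gtrapprox1/R$. The number $\alpha$ is an algebraic integer of degree $d+1$, and its conjugates are $\zeta\alpha$ with $\zeta^{d+1}=1$.

\emph{Type I.} Write $pF=\sum c_jX^j$ with $c_j\in\ZZ$, and let $\xi=p|\ell(\alpha)|$. The coefficient of $X^j$ in $p\ell(\alpha)$ is $(d-j)c_j+\alpha(j+1)c_{j+1}$. So the integers $z_j=(-1)^jj!(d-j)!\,c_j$ satisfy $z_j=\alpha z_{j+1}+O(\xi)$, and hence $z_j\alpha^j=z_d\alpha^d+O(\xi)$. The algebraic integer $\sum z_j\alpha^j$ is nonzero and has size $O(p)$. Its other $d$ conjugates are $O(\xi)$, because $\sum_{j=0}^d\zeta^j=0$ for $\zeta\neq1$. Its norm has size at least $1$, so $p\,\xi^d\gtrsim1$. Thus $|\ell(\alpha)|\gtrsim p^{-1-1/d}=1/R$.

\emph{Type II.} Some coefficient of $p\ell(\alpha)$ has the form $z+z'\alpha$, where $z,z'$ are integers of size $O(p)$ that are not both zero. Roth's theorem \cite{Roth} gives $|z+z'\alpha|\gtrsim_\eps p^{-1-\eps}$. Thus $|\ell(\alpha)|\gtrapprox p^{-2}=1/R$.

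\emph{Type III.} If $F=0$, then $\ell(\alpha)=(X-\alpha)G$ has size $\gtrsim1/R$. If $F\neq0$, then $pF(\alpha)$ is a nonzero algebraic integer whose conjugates are $O(p)$. So $|F(\alpha)|\gtrsim p^{-d-1}=1/R$. This suffices, since the polynomial $\ell(\alpha)$ takes the value $d\,F(\alpha)$ at $X=\alpha$.
\end{proof}

\subsection{Stacking blocks}

Take a bounded number of blocks, listed from coarsest to finest, whose ratios have product $1/\delta$. Give the coarsest block size $1$, and give the block that follows one of size $s$ and ratio $R$ the size $s/R$. Multiply each block by its size, and form all sums with one term from each block.

There are $\gtrsim\delta^{-d}$ such sums $\ell$. Suppose that $\ell(\alpha)$ is known up to $O(\delta)$. If the coarser terms are given, then the value at $\alpha$ of a term of size $s$ and ratio $R$ is known up to $O(s/R)$. This leaves $\lessapprox1$ choices for that term. So each ball of radius $O(\delta)$ contains $\ell(\alpha)$ for $\lessapprox1$ of the sums. We may therefore keep $\gtrapprox\delta^{-d}$ lines whose values at $\alpha$ are separated by a large multiple of $\delta$.

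For each retained line, define
\[
\tilde\ell(\tau)=\tau\,\ell(\alpha+1/\tau)=\tau\,\ell(\alpha)+\ell'.
\]
The tubes $T_{\tilde\ell}$ have $\delta$-separated directions. For $0\leq i<N$, let $t_i=3+i/N$, and choose the $r$-segment of each tube whose interval contains $1/(t_i-\alpha)$. These intervals lie in $[0,1]$ and are $1/(20N)$-separated.

For $\tau$ in the $i$-th interval, we have $\tau\sim1$ and $\tilde\ell(\tau)=\tau\,\ell(t_i+u)$ with $|u|\lesssim r$. To prove Theorem \ref{exampleThm}, it thus suffices to show that for each such $i$ and $u$,
\begin{equation}\label{sliceGoal}
\Big|\bigcup_\ell B\big(\ell(t_i+u),O(\delta)\big)\Big|\lesssim N^{O(1)}v/r.
\end{equation}

Expand $F=\sum F_j(X-t_i)^j$ and $G=\sum G_j(X-t_i)^j$, with $G_{-1}=G_{d-1}=0$. In the basis $(X-t_i)^j$, the coordinates of $\ell_{F,G}(t_i+u)$ are
\begin{equation}\label{coords}
y_j=(d-j)F_j+G_{j-1}+u\big((j+1)F_{j+1}-G_j\big),\qquad0\leq j<d.
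\end{equation}
For a line in $\Lambda(p,q)$, each $F_j$ is a bounded element of $(pN^d)^{-1}\ZZ$, and each $G_j$ is a bounded element of $(qN^d)^{-1}\ZZ$. Up to factors $O(N^d)$, which we suppress from now on, they take $p$ and $q$ values respectively. If $p=q$, then $F_1+G_0$ also takes $p$ values.

\subsection{Proof of Theorem \ref{exampleThm}}

\emph{Part (A).} Here $d=2$. Let $E=\min(1/r,r/\delta)$, and stack the following four blocks.
\[
\begin{array}{c|cccc}
\text{type}&\text{I}&\text{II}&\text{III}&\text{III}\\\hline
\text{ratio}&E&1/(rE)&E&r/(E\delta)\\
\text{size}&1&1/E&r&r/E
\end{array}
\]
By \eqref{coords},
\[
y_0=2F_0+u(F_1-G_0),\qquad y_1=F_1+G_0+2uF_2.
\]
Fix the value of $F_0$ in each of the first three blocks, the value of $F_1$ in the first block, and the value of $F_1+G_0$ in the second block. The number of ways to do this is
\[
E^{2/3}(rE)^{-1/2}E^{1/3}\cdot E^{2/3}\cdot(rE)^{-1/2}=E^{2/3}/r.
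\]
Since $G=0$ in the first block, these choices determine $y_0$ up to $O(r/E)$ and $y_1$ up to $O(r)$. Both lengths are at least $\delta$. The area in \eqref{sliceGoal} is therefore $\lesssim(E^{2/3}/r)(r^2/E)=rE^{-1/3}$, which equals $v/r$.

\medskip\noindent
\emph{Part (B).} Let $h=\lfloor d/2\rfloor$. Stack $d$ blocks of ratio $1/r$, numbered from finest to coarsest, so that block $k$ has size $s_k=r^{d-k}$. Put $s_0=\delta$. Block $k$ has Type III if $k\leq h$, and Type I if $k>h$.

For each $0\leq j<d$, fix the values of $F_j$ and $G_{j-1}$ in all blocks $k>j$. Then the sums $F_j$ and $G_{j-1}$ are determined up to $O(s_j)$, for every $0\leq j\leq d$. Since $|u|s_{j+1}\lesssim s_j$, formula \eqref{coords} shows that $y_j$ is determined up to $O(s_j)$.

In block $k$ we have fixed $k$ coefficients of $F$ and $k-1$ coefficients of $G$. The number of choices is thus $r^{-A}$, where
\[
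A=\sum_{k\leq h}\Big(\frac k{d+1}+k-1\Big)+\sum_{k>h}\frac{kd}{d+1}=\frac{d^2}2-\frac{h(d-h)}{d+1}.
\]
The volume in \eqref{sliceGoal} is therefore
\[
\lesssim r^{-A}s_0s_1\cdots s_{d-1}=r^{\frac{d(d+1)}2-A}=r^{\frac d2+\frac{h(d-h)}{d+1}}=r^{K_n-1}.
\]
This completes the proof of Theorem \ref{exampleThm}.\qed

\begin{rem}\label{fewEnds}
No fixed number $k$ of segments suffices in Theorem \ref{mainThm} for all $\eps$. Let $d=2$, $N=k$, and $\delta=r^k$. For $0\leq i<k$, the lines $t\mapsto(t-t_i)c$ with $c\in r\ZZ^2\cap[0,1)^2$ form a block of ratio $1/r$. Stack these blocks so that block $i$ has size $r^i$. At time $t_i+u$, the blocks coarser than block $i$ take $O_k(r^{-2i})$ values, and the remaining blocks contribute $O_k(r^{i+1})$. Each slice in \eqref{sliceGoal} then has area $O_k(r^2)$. So the union of the segments has volume $O_k(r^3)$, and there is no gain over the maximal estimate.
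\end{rem}

\end{document}
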